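\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\CX}{{\mathcal X}} \nc{\CY}{{\mathcal Y}} \nc{\CZ}{{\mathcal Z}}
\nc{\CQ}{{\mathcal Q}} \nc{\CP}{{\mathcal P}} \nc{\CK}{{\mathcal K}}
\nc{\CM}{{\mathcal M}} \nc{\CN}{{\mathcal N}} \nc{\CR}{{\mathcal R}}
\nc{\sF}{{\mathsf F}} \nc{\sL}{{\mathsf L}} \nc{\sV}{{\mathsf V}}
\nc{\sW}{{\mathsf W}} \nc{\sm}{{\mathsf m}}
\nc{\bC}{{\mathbf C}} \nc{\bE}{{\mathbf E}}
\nc{\bc}{{\mathbf c}} \nc{\bu}{{\mathbf u}}
\nc{\BD}{{\mathbb D}}
\nc{\oQ}{{\overline{\CQ}}}
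\nc{\Dmod}{\on{D-mod}}
\nc{\psId}{\on{Ps-Id}}
\nc{\Vect}{\on{Vect}}
\nc{\Id}{\on{Id}}
\nc{\ev}{\on{ev}}
\nc{\co}{{\on{co}}}
\nc{\CMaps}{{\mathcal Maps}}
\nc{\sotimes}{\overset{!}\otimes}

\title{Adjoint functors and Verdier dual kernels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The goal of this paper}

\sssec{}

Let $\CX$ and $\CY$ be algebraic stacks over a field of characteristic $0$, and let $\sF$ be a
continuous functor between their categories of D-modules, with kernel $\CQ$. Suppose that the
right adjoint $\sF^R$ is continuous as well. A theorem of D.~Gaitsgory \cite{Ga} asserts that
\begin{equation} \label{e:preview}
\psId_\CX\circ\, \sF^R\simeq \text{the functor whose kernel is the Verdier dual of }\CQ.
\end{equation}
Here $\psId_\CX$ is V.~Drinfeld's pseudo-identity functor, with kernel $(\Delta_\CX)_!(k_\CX)$.
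Our goal is to give a short proof of this theorem in its full generality.

\sssec{}

In \cite{Ga} the isomorphism \eqref{e:preview} is reached in three stages.

\medskip

For schemes (Theorem 1.3.4 of {\it loc.\ cit.}) it is formal, because the kernel of the identity
functor is compact. For QCA stacks (Theorem 6.3.2) that kernel is only coherent. It is therefore
approximated by compact objects, and convergence is controlled by means of the t-structure, the
theory of safe objects, and base change for non-continuous direct images. For truncatable stacks,
such as $\on{Bun}_G$ (Theorem 7.4.2), the isomorphism is glued from the QCA case, first along
the target and then along the source.

\sssec{}

We prove a single statement, \thmref{t:main}, which contains all three. The argument needs no
approximation, no cohomological estimates, no theory of safe objects, and no gluing of
isomorphisms. For schemes this is no improvement; the gain is in the case of stacks.

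\medskip

The statement is also a little stronger. All that we ask of the stacks is that their categories
of D-modules be compactly generated. The coherence of $\CQ$, which \cite{Ga} assumes in the
case of stacks, turns out to be automatic.

\ssec{The idea of the proof}

\sssec{}

Let $\CP$ be the kernel of the left-hand side of \eqref{e:preview}. Both $\CP$ and the Verdier
dual of $\CQ$ co-represent a functor of the form ``tensor with $\CQ$ and take cohomology''. For
the Verdier dual, this is de Rham cohomology of $\CX\times\CY$. For $\CP$, de Rham cohomology
along $\CY$ is replaced by its continuous substitute.

\sssec{}

There is a map from the second functor to the first. We do not try to check its invertibility
on a general object. We check it only on direct images from $\CX\times T$, where $T$ is a scheme
smooth over $\CY$. There the check is formal, since de Rham cohomology of $T$ is already continuous.

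\medskip

This suffices \emph{because both functors are co-representable}. By Yoneda's lemma our map comes
from a morphism of kernels, and we have just seen that this morphism is invertible on every
$\CX\times T$.

\ssec{Relation to earlier work}

\sssec{}

Describing the kernel of an adjoint through the functor that it (co-)represents is a familiar
device. It occurs in the Grothendieck--Verdier categories of \cite{BoDr}, whose analogy with
\eqref{e:preview} is pointed out in \cite{Ga}. It also occurs in the theory of adjunctions in
2-categories of kernels, see \cite{LZ}, \cite[Sect.~IV.2]{FS} and \cite[Sect.~4.4]{HM}.
The computation in \secref{ss:two functors} is of this kind. It does not by itself give
\eqref{e:preview} for stacks, since the two kinds of cohomology mentioned above differ.

\medskip

The closest later result that we know is the counterpart of \eqref{e:preview} for constructible
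sheaves in \cite[Appendix B]{AGKRRV}, see especially Theorem B.6.3 there. That treatment uses safe
objects and functors ``codefined'' by kernels on global quotient stacks, and non quasi-compact
stacks are handled separately.

\sssec{}

Our comparison map is a version of the map from the renormalized to the usual direct image,
due to Drinfeld and Gaitsgory \cite[Sect.~9]{DrGa1}. \lemref{l:chart} corresponds to an
elementary case of their result that this map is invertible on safe objects; we prove it directly.
The proof of coherence is Gaitsgory's argument for schemes, carried out on a chart. What we add
is the observation that co-representability makes the elementary case sufficient.

\ssec{Contents}

In \secref{s:statement} we collect the standard facts to be used, state the theorem, and match it
with the formulations in \cite{Ga}. The proof occupies \secref{s:proof}. No result of \cite{Ga}
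is used.

\ssec{Conventions and notation}

\sssec{}

The ground field $k$ has characteristic $0$, and schemes are of finite type over $k$. Algebraic
stacks are locally of finite type, with schematic and quasi-compact diagonal, as in \cite{DrGa2}.
A \emph{chart} of a stack $\CZ$ is a smooth morphism $t:T\to\CZ$ from a scheme; it need not be
surjective. Charts are schematic and quasi-compact morphisms. We write $p_\CZ$ for the map to the
point and $\Delta_\CZ$ for the diagonal.

\sssec{}

DG categories are cocomplete, and a functor is \emph{continuous} if it preserves colimits.
We write $\bC^c$ for the (non-cocomplete) subcategory of compact objects of $\bC$, and
$\CMaps(-,-)\in\Vect$ for the complex of morphisms. De Rham direct image is denoted $f_\bullet$.
Numbered references to \cite{Ga} follow its arXiv version.

\section{Kernels and the statement of the theorem} \label{s:statement}

In this section we recall the foundational material from \cite{DrGa1} and \cite{DrGa2}, and
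formulate \thmref{t:main}.

\ssec{DG categories: recollections}

The facts in this subsection can be found in \cite[Sect.~1]{DrGa2}.

\sssec{} \label{sss:kernels}

Let $\bC$ be a compactly generated DG category. Its dual $\bC^\vee$ is the category of continuous
functors $\bC\to\Vect$, and we denote by $\ev:\bC^\vee\otimes\bC\to\Vect$ the evaluation. The
assignment
$$\bc\mapsto \bc^\vee:=\CMaps(\bc,-),\quad \bc\in\bC^c,$$
identifies $\bC^\vee$ with the ind-completion of $(\bC^c)^{\on{op}}$.

\medskip

For any DG category $\bE$, an object $\CQ\in\bC\otimes\bE$ defines a functor
$$\sF:\bC^\vee\to\bE,\quad \xi\mapsto(\xi\otimes\Id)(\CQ),$$
and this is an equivalence between $\bC\otimes\bE$ and the category of continuous functors
$\bC^\vee\to\bE$. One calls $\CQ$ the \emph{kernel} of $\sF$. We have $\CQ\simeq(\Id\otimes\sF)(\bu)$,
where $\bu\in\bC\otimes\bC^\vee$ is the kernel of the identity functor.

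\sssec{} \label{sss:adj}

A continuous functor $\sF$ out of a compactly generated category preserves compactness if and only
if its right adjoint $\sF^R$ is continuous.

\medskip

Suppose that this is so. Tensoring the unit and the counit with any DG category shows that
$\Id\otimes\sF$ is left adjoint to $\Id\otimes\sF^R$; in particular, it preserves compactness.
If the target of $\sF$ is also compactly generated, dualizing the unit and the counit shows that
$(\sF^R)^\vee$ is left adjoint to $\sF^\vee$.

\ssec{D-modules: recollections}

Let $\CZ$ be an algebraic stack, not necessarily quasi-compact. The general reference for this
subsection is \cite[Sects.~5--7]{DrGa1}.

\sssec{Charts} \label{sss:charts}

The category $\Dmod(\CZ)$ is the limit, under !-pullbacks, of the categories $\Dmod(T)$ for the
charts $t:T\to\CZ$. The functor $t_\bullet$ is continuous and satisfies the projection formula
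\begin{equation} \label{e:proj}
\CM\sotimes t_\bullet(\CN)\simeq t_\bullet\bigl(t^!(\CM)\sotimes\CN\bigr).
\end{equation}
It has a left adjoint $t^\bullet$, which agrees with $t^!$ up to a shift on each connected
component of $T$.

\medskip

The constant sheaf $k_\CZ$ satisfies $t^\bullet(k_\CZ)\simeq k_T$. The functor
$$p_\CZ^\bullet:\Vect\to\Dmod(\CZ),\quad V\mapsto V\otimes k_\CZ,$$
has the right adjoint $(p_\CZ)_\bullet=\CMaps(k_\CZ,-)$. This right adjoint is continuous when
$\CZ$ is a scheme, but not in general.

\sssec{Verdier duality}

An object of $\Dmod(\CZ)$ is \emph{coherent} if its pullback to every chart is compact. It is
enough to check this on a covering family of charts. Compact objects are coherent, since $t^\bullet$
has a continuous right adjoint.

\medskip

Verdier duality $\BD$ is an anti-involution of the category of coherent objects. It is characterized
by the isomorphism
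\begin{equation} \label{e:Verdier}
\CMaps(\BD(\CM),\CN)\simeq\CMaps(k_\CZ,\CM\sotimes\CN),
\end{equation}
functorial in a coherent $\CM$ and an arbitrary $\CN$, see \cite[Lemma 7.3.5]{DrGa1}. (Both sides
are limits over the charts, so this is the usual formula for schemes, and quasi-compactness
plays no role.)

\medskip

For a schematic quasi-compact morphism $f:\CZ'\to\CZ$, the functor
$\CN\mapsto\CMaps(k_{\CZ'},f^!(\CN))$ is co-representable. The co-representing object $f_!(k_{\CZ'})$
is the Verdier dual of the holonomic complex $f_\bullet(\omega_{\CZ'})$.

\sssec{Products}

If $\Dmod(\CY)$ is compactly generated, then external tensor product is an equivalence
$$\Dmod(\CZ)\otimes\Dmod(\CY)\simeq\Dmod(\CZ\times\CY).$$
This follows from the case of schemes by passing to the limit over charts in each variable,
because tensoring with a dualizable category commutes with limits; cf.\ \cite[Corollary 8.3.4]{DrGa1}.
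Under this equivalence, !-pullbacks and $\sotimes$ are computed factor by factor, and
$k_{\CZ\times\CY}\simeq k_\CZ\boxtimes k_\CY$.

\ssec{Statement of the theorem}

\sssec{}

Let $\CX$ and $\CY$ be algebraic stacks such that $\Dmod(\CX)$ and $\Dmod(\CY)$ are compactly
generated. Put $\Dmod(\CX)_\co:=\Dmod(\CX)^\vee$, and likewise for $\CY$. Let
$$\psId_\CX:\Dmod(\CX)_\co\to\Dmod(\CX)$$
be the functor with kernel $(\Delta_\CX)_!(k_\CX)$.

\medskip

Let $\iota:\Dmod(\CY)_\co\to\Dmod(\CY)$ be the ind-extension of
$$\bc^\vee\mapsto\BD(\bc),\quad \bc\in\Dmod(\CY)^c.$$
(This is the ``naive'' functor of \cite[Sect.~4.4]{DrGa2}.) For
$\CQ\in\Dmod(\CX)\otimes\Dmod(\CY)_\co$ we set
$$\oQ:=(\Id\otimes\iota)(\CQ)\in\Dmod(\CX\times\CY).$$

\begin{thm} \label{t:main}
Let $\sF:\Dmod(\CX)_\co\to\Dmod(\CY)_\co$ be a continuous functor that preserves compactness,
and let $\CQ$ be its kernel.

\smallskip

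\noindent{\em(a)} The object $\oQ$ is coherent. If $\CX$ is a scheme, then $\CQ$ is compact.

\smallskip

\noindent{\em(b)} The kernel of the functor
$$\psId_\CX\circ\,\sF^R:\Dmod(\CY)_\co\to\Dmod(\CX)$$
is canonically isomorphic to $\BD(\oQ)\in\Dmod(\CX\times\CY)\simeq\Dmod(\CY\times\CX)$.
\end{thm}

\ssec{Comparison with Gaitsgory's formulations}

The results of \cite{DrGa1} and \cite{DrGa2} quoted in this subsection are the ones needed to
\emph{state} the theorems of \cite{Ga}. They are not used in \secref{s:proof}.

\sssec{Schemes and QCA stacks}

A stack is QCA if it is quasi-compact and its field-valued points have affine automorphism groups.
For such $\CY$, the category $\Dmod(\CY)$ is compactly generated and $\BD$ preserves its compact
objects \cite[Theorem 8.1.1 and Corollary 8.4.2]{DrGa1}. So $\iota$ is an equivalence, and it is the
one by which \cite{Ga} identifies $\Dmod(\CY)$ with its dual. With this identification $\oQ=\CQ$, and
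\thmref{t:main} gives both parts of \cite[Theorem 1.3.4]{Ga}, as well as \cite[Theorem 6.3.2]{Ga}.

\sssec{Truncatable stacks}

A locally QCA stack $\CY$ is truncatable if it is covered by quasi-compact open substacks
$j:U\hookrightarrow\CY$ that are co-truncative, i.e., for which $j_!$ is everywhere defined. Then
$\Dmod(\CY)$ is compactly generated \cite[Proposition 4.1.6]{DrGa2}. The category called
$\Dmod(\CY)_\co$ in \cite{Ga} is identified with $\Dmod(\CY)^\vee$ in
\cite[Corollaries 4.3.2 and 4.3.5]{DrGa2}, in such a way that the structure functor
$j_{\co,\bullet}:\Dmod(U)\to\Dmod(\CY)_\co$ becomes $(j^\bullet)^\vee$.

\medskip

By \secref{sss:adj}, the left adjoint $j^\bullet_\co$ of $j_{\co,\bullet}$ is $(j_\bullet)^\vee$.
It sends $\bc^\vee$ to the functional
$$\CMaps(\bc,j_\bullet(-))\simeq(j^\bullet(\bc))^\vee,$$
which corresponds to $\BD(j^\bullet(\bc))\simeq j^\bullet(\iota(\bc^\vee))\in\Dmod(U)$. Thus
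$j^\bullet_\co\simeq j^\bullet\circ\iota$.

\medskip

In \cite[Sect.~7.3]{Ga}, the coherence and the Verdier dual of $\CQ$ are defined through the objects
$(j_1^\bullet\otimes(j_2)^\bullet_\co)(\CQ)$, for $j_1$ and $j_2$ as above. We have just seen that
these are the restrictions $(j_1\times j_2)^\bullet(\oQ)$. So the two notions are the coherence and the
Verdier dual of $\oQ$, and \thmref{t:main}(b) gives \cite[Theorem 7.4.2]{Ga}.

\section{Proof of the theorem} \label{s:proof}

We first prove point (b), taking the coherence of $\oQ$ for granted. Point (a) is proved
independently in \secref{ss:coherence}.

\ssec{Two co-representable functors} \label{ss:two functors}

\sssec{}

By \secref{sss:adj}, the functor $\sL:=(\sF^R)^\vee:\Dmod(\CX)\to\Dmod(\CY)$ is left adjoint
to $\sF^\vee$. Set
$$\CP:=(\Id\otimes\sL)\bigl((\Delta_\CX)_!(k_\CX)\bigr)\in\Dmod(\CX\times\CY).$$
We have $\sF^R(\xi)=\xi\circ\sL$, and $(\Delta_\CX)_!(k_\CX)$ is symmetric in the two factors. Hence
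$$\psId_\CX\circ\,\sF^R(\xi)\simeq(\Id\otimes\xi)(\CP),\quad \xi\in\Dmod(\CY)_\co.$$
So $\CP$ is the kernel in point (b), and we have to identify it with $\BD(\oQ)$.

\sssec{}

For a DG category $\bE$ and $\CK\in\Dmod(\CX)\otimes\bE$, let
$$\CQ\star\CK\in\Dmod(\CX)\otimes\Dmod(\CY)_\co\otimes\bE$$
be obtained from $\CQ\otimes\CK$ by multiplying the two factors $\Dmod(\CX)$ by means of $\sotimes$.

\medskip

Take $\bE=\Dmod(\CY)$. The functor $\sF^\vee$ sends $\CN$ to $(\Id\otimes\ev)(\CQ\otimes\CN)$, and
$\Delta_\CX^!$ is the multiplication $\sotimes$. Therefore, by adjunction,
\begin{equation} \label{e:first}
\CMaps(\CP,\CK)\simeq\CMaps\bigl(k_\CX,\Delta_\CX^!\circ(\Id\otimes\sF^\vee)(\CK)\bigr)
\simeq\CMaps\bigl(k_\CX,(\Id\otimes\ev)(\CQ\star\CK)\bigr).
\end{equation}

\sssec{}

Consider the continuous functor
$$\sm:\Dmod(\CY)_\co\otimes\Dmod(\CY)\to\Dmod(\CY),\quad \CM\otimes\CN\mapsto\iota(\CM)\sotimes\CN.$$
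By \eqref{e:Verdier} for the stack $\CX\times\CY$,
\begin{equation} \label{e:second}
\CMaps(\BD(\oQ),\CK)\simeq\CMaps(k_{\CX\times\CY},\oQ\sotimes\CK)
\simeq\CMaps\bigl(k_\CX\boxtimes k_\CY,(\Id\otimes\sm)(\CQ\star\CK)\bigr).
\end{equation}

\ssec{The comparison map}

\sssec{}

For $\bc\in\Dmod(\CY)^c$ and $\CN\in\Dmod(\CY)$, formula \eqref{e:Verdier} reads
\begin{equation} \label{e:on compact}
\ev(\bc^\vee\otimes\CN)=\CMaps(\bc,\CN)\simeq\CMaps\bigl(k_\CY,\sm(\bc^\vee\otimes\CN)\bigr).
\end{equation}
By adjunction this gives a map $p_\CY^\bullet\circ\ev(\bc^\vee\otimes\CN)\to\sm(\bc^\vee\otimes\CN)$,
functorial in $\bc$ and $\CN$. Ind-extending in $\bc^\vee$, we get a natural transformation of
continuous functors
$$\epsilon:p_\CY^\bullet\circ\ev\to\sm.$$

\sssec{}

For $\CR\in\Dmod(\CX)\otimes\Dmod(\CY)_\co\otimes\Dmod(\CY)$, define
$$\alpha_\CR:\CMaps\bigl(k_\CX,(\Id\otimes\ev)(\CR)\bigr)\to
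\CMaps\bigl(k_\CX\boxtimes k_\CY,(\Id\otimes\sm)(\CR)\bigr)$$
by applying the functor $\Id\otimes p_\CY^\bullet=(-)\boxtimes k_\CY$ and then composing with
$\Id\otimes\epsilon$.

\begin{lem} \label{l:chart}
Let $t:T\to\CY$ be a chart, and let $\CR=(\Id\otimes\Id\otimes t_\bullet)(\CR')$ for some
$\CR'\in\Dmod(\CX)\otimes\Dmod(\CY)_\co\otimes\Dmod(T)$. Then $\alpha_\CR$ is an isomorphism.
\end{lem}

We postpone the proof of the lemma to \secref{ss:proof of lemma}, and first deduce point (b).

\ssec{Proof of \thmref{t:main}(b)}

By \eqref{e:first} and \eqref{e:second}, the maps $\alpha_{\CQ\star\CK}$ form a natural
transformation $\CMaps(\CP,\CK)\to\CMaps(\BD(\oQ),\CK)$. By Yoneda's lemma, it is precomposition with
a canonically defined morphism
$$\phi:\BD(\oQ)\to\CP.$$

Let $t:T\to\CY$ be a chart, and take $\CK=(\Id\otimes t_\bullet)(\CK')$ with
$\CK'\in\Dmod(\CX\times T)$. Then
$$\CQ\star\CK\simeq(\Id\otimes\Id\otimes t_\bullet)(\CQ\star\CK'),$$
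so \lemref{l:chart} applies. By adjunction, it says that $\phi$ induces an isomorphism
$$\CMaps\bigl((\Id\otimes t^\bullet)(\CP),\CK'\bigr)\to
\CMaps\bigl((\Id\otimes t^\bullet)(\BD(\oQ)),\CK'\bigr)$$
for every $\CK'$. Hence $(\Id\otimes t^\bullet)(\phi)$ is an isomorphism. The stacks $\CX\times T$
form a smooth cover of $\CX\times\CY$, so $\phi$ is an isomorphism. \qed

\ssec{Proof of \lemref{l:chart}} \label{ss:proof of lemma}

\sssec{}

Consider the following continuous functors on $\Dmod(\CY)_\co\otimes\Dmod(T)$, with values in
$\Vect$ and $\Dmod(T)$, respectively:
$$\sV(\CM\otimes\CN):=\ev(\CM\otimes t_\bullet(\CN)),\qquad
\sW(\CM\otimes\CN):=t^!(\iota(\CM))\sotimes\CN.$$
By \eqref{e:proj}, precomposing $\epsilon$ with $\Id\otimes t_\bullet$ gives a map
$p_\CY^\bullet\circ\sV\to t_\bullet\circ\sW$. Since $t^\bullet\circ p_\CY^\bullet\simeq p_T^\bullet$, the
adjunctions $(t^\bullet,t_\bullet)$ and $(p_T^\bullet,(p_T)_\bullet)$ turn it into a map
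$$\epsilon':\sV\to(p_T)_\bullet\circ\sW.$$

On $\bc^\vee\otimes\CN$, the map $\epsilon'$ is by construction the isomorphism
\eqref{e:on compact}, followed by
$$\CMaps\bigl(k_\CY,t_\bullet\circ\sW(\bc^\vee\otimes\CN)\bigr)\simeq
\CMaps\bigl(k_T,\sW(\bc^\vee\otimes\CN)\bigr).$$
The objects $\bc^\vee\otimes\CN$ generate, and $(p_T)_\bullet$ is continuous because $T$ is a scheme.
So $\epsilon'$ is an isomorphism.

\sssec{}

Both adjunctions just used consist of continuous functors, so they persist after tensoring
with $\Dmod(\CX)$. Consequently, $\alpha_\CR$ is the composition
\begin{align*}
\CMaps\bigl(k_\CX,(\Id\otimes\sV)(\CR')\bigr)
&\overset{\Id\otimes\epsilon'}\longrightarrow
\CMaps\bigl(k_\CX,(\Id\otimes((p_T)_\bullet\circ\sW))(\CR')\bigr)\\
&\simeq\CMaps\bigl(k_\CX\boxtimes k_T,(\Id\otimes\sW)(\CR')\bigr)\\
&\simeq\CMaps\bigl(k_\CX\boxtimes k_\CY,(\Id\otimes(t_\bullet\circ\sW))(\CR')\bigr),
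\end{align*}
in which every arrow is an isomorphism. \qed

\begin{rem}
For an arbitrary coherent kernel, $\alpha_{\CQ\star\CK}$ need not be an isomorphism. Take
$\CX=\on{pt}$, $\CY=\on{pt}/\mathbb G_m$ and $\oQ=\omega_\CY$. The source of $\alpha_{\CQ\star\CK}$ is
then continuous in $\CK$, while its target $(p_\CY)_\bullet(\CK)$ is not. In the proof of point (b), the
hypothesis on $\sF$ serves to make the source co-representable.
\end{rem}

\ssec{Proof of \thmref{t:main}(a)} \label{ss:coherence}

\sssec{}

Let $s:S\to\CX$ be a chart, and let $\gamma:S\to S\times\CX$ be its graph. Identify $\Dmod(S)$ with its
dual by the pairing $\CMaps(k_S,-\sotimes-)$. With $\bu$ as in \secref{sss:kernels} for
$\bC=\Dmod(\CX)$, set
$$\bu_S:=(s^!\otimes\Id)(\bu)\in\Dmod(S)\otimes\Dmod(\CX)_\co\simeq\Dmod(S\times\CX)^\vee.$$
As a functional, $\bu_S$ sends $\CM\boxtimes\CN$ to $\CMaps(k_S,\CM\sotimes s^!(\CN))$. In other words,
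$$\bu_S\simeq\CMaps(k_S,\gamma^!(-))\simeq\CMaps(\gamma_!(k_S),-).$$
This functor is continuous, so $\gamma_!(k_S)$ is compact, and so is $\bu_S\simeq(\gamma_!(k_S))^\vee$.
By \secref{sss:adj}, the object
$$(s^!\otimes\Id)(\CQ)\simeq(\Id\otimes\sF)(\bu_S)$$
is therefore compact. If $\CX$ is a scheme, taking $s=\on{id}$ shows that $\CQ$ is compact.

\sssec{}

Now let $t:T\to\CY$ be a chart. The functor $t^!\circ\iota$ preserves compactness, since it
sends $\bc^\vee$ to the pullback of the coherent object $\BD(\bc)$. By \secref{sss:adj} again,
$$(s\times t)^!(\oQ)\simeq\bigl(\Id\otimes(t^!\circ\iota)\bigr)\circ(s^!\otimes\Id)(\CQ)$$
is compact. The charts $s\times t$ cover $\CX\times\CY$, so $\oQ$ is coherent. \qed

\end{document}
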